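# On Large Multi-source Networks: Shannon Bounds, Linear Codes, and the Limits of Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Capacity regions of small networks are computed by matching the Shannon outer bound with a linear code. This method is shown to fail, by an exponential margin, for almost all large networks in the standard random ensembles with a single coding edge. With $K$ unit rate sources and $K$ sinks, the Shannon inequalities prove only that the edge needs capacity $\Theta(\log K)$. Vector linear codes over any fixed finite field, of any block length, need $K^{1/2-o(1)}$. For tournament networks the linear bound holds over all fields at once.

Adding all information or rank inequalities in $k$ variables raises the Shannon bound by a factor of at most $O(2^k)$. For tournament networks, rank inequalities in $\Theta(\log K)$ variables are necessary and sufficient for a polynomial bound. Finally, combination and embedding operators cannot derive a typical network unless their database already contains a network with $K^{1/2-o(1)}$ sources.

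## I. Introduction

The capacity region of a network under network coding is known only implicitly, through the region of entropic vectors [2]. In practice it is found by a sandwich argument: one computes the Shannon outer bound and then searches for linear codes attaining it. Li, Weber and Walsh [1] showed that this succeeds for all 744,119 classes of minimal networks with at most five sources and edges in total. They also gave combination and embedding operators which carry such solutions to larger networks. They asked how much of the space of networks these operators cover, and whether stronger operators are needed.

The sandwich does not always close. Linear codes can be insufficient [3], even by a polynomial factor [4], and non-Shannon inequalities can be necessary [5], [6]. For a family of undirected networks, Cao [7] separated the Shannon relaxation from binary linear codes by an unbounded factor. Chen [8] proved that validity of information inequalities is undecidable. All of these results concern specially constructed instances, and leave open how well the method works on a typical one.

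The standard typical instance is index coding [9] on a random graph. Scalar linear codes are understood there: after the $\Omega(\sqrt K)$ bound of Haviv and Langberg [10], their optimal length was shown to be $\Theta(K/\log K)$ [11], [12]. Those proofs count matrices and do not extend to unbounded block length. The vector case was posed as a problem in [10]. To our knowledge, the order of the Shannon bound for these instances has not been determined.

After the definitions in §II, we determine that order in §III. It is logarithmic, because a matroid of logarithmic rank satisfies all the network constraints. In §IV the linear inner bounds are shown to be polynomially large. In §V we ask how many variables an inequality must involve to detect the difference. In §VI the gap is used to answer the coverage questions of [1] negatively for these ensembles.

These results do not determine the capacity itself. They show that, for almost every network considered, either the Shannon bound is polynomially loose or linear codes are polynomially suboptimal. Which alternative holds remains open.

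## II. Background: Network Model, Rate Region Bounds, and Ensembles

We consider $(K,1)$ networks in the terminology of [1]. Independent sources $Y_1,\dots,Y_K$ enter one encoder, whose hyperedge $U$, of capacity $R$, reaches all $m$ sinks. Sink $t$ demands the source $d(t)$ and has direct access to a set $N(t)\not\ni d(t)$ of sources. Its *interference set* is
$$T_t=[K]\setminus\big(N(t)\cup\{d(t)\}\big).$$
Logarithms are binary. We write $S+j$ and $S-j$ for adding and removing an element.

The Shannon outer bound $\mathcal R_o$ consists of the pairs $(\boldsymbol\omega,R)$ for which some polymatroid $h$ on $\{Y_1,\dots,Y_K,U\}$ satisfies, for all $S$ and $t$,
$$h(Y_S)=\sum_{j\in S}\omega_j,\quad h(U\mid Y_{[K]})=0,\quad h(U)\le R,\quad h(Y_{d(t)}\mid U,Y_{N(t)})=0. \tag{1}$$

A linear code with integer dimensions $(\boldsymbol\omega,R)$ sends $U=\sum_jV_jY_j$, where $V_j$ is an $R\times\omega_j$ matrix. All sinks can decode exactly when there are matrices $D_t$ with
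$$D_tV_{d(t)}=I,\qquad D_tV_j=0\quad(j\in T_t). \tag{2}$$
Let $\mathcal R_q$ be the convex cone generated by the dimensions of such codes over $\mathbb F_q$. By extension and restriction of scalars, it depends only on the characteristic. Time sharing among the characteristics in a set $P$ gives $\mathcal R_P$, and among all characteristics gives $\mathcal R_{\rm linear}$. The capacity region is $\mathcal R_c$.

For each region put $\lambda_l=\inf\{R:(\mathbf 1,R)\in\mathcal R_l\}$. Then
$$\lambda_o\le\lambda_c\le\lambda_{\rm linear}\le\lambda_q .$$
Taking direct sums of codes and discarding message symbols shows that $\lambda_q$ is the infimum of $R/\omega$ over codes whose sources all have the same dimension $\omega$.

Call $S=\{j_1,\dots,j_\ell\}$ *acyclic* if each $j_i$ is demanded by a sink that knows none of $j_1,\dots,j_{i-1}$. Then $U$ and the sources outside $S$ determine $Y_{j_\ell},\dots,Y_{j_1}$ in turn. Hence (1) implies the familiar bound [9]
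$$\sum_{j\in S}\omega_j\le R. \tag{3}$$

**Definition 1 (Ensembles).**

- In $\mathsf D(K,n)$, each source is demanded by $n$ sinks. Each sink knows each other source independently with probability $1/2$.
- In $\mathsf G(K)$, sink $i$ demands source $i$, and $N(i)$ is its neighborhood in a uniformly random graph.
- In $\mathsf T(K)$, sink $i$ demands source $i$, and $N(i)$ is its out-neighborhood in a uniformly random tournament.

Thus $m=nK$ in the first case and $m=K$ in the other two. We assume $\log m\le\sqrt K$. *Almost surely* means with probability tending to one as $K\to\infty$.

In each ensemble, the probability that some $N(t)$ is contained in another is at most $m^2(3/4)^{K-2}$. It follows that these networks are almost surely minimal in the sense of [1].

## III. The Shannon Outer Bound of a Typical Network

The Shannon bound is controlled by a simple combinatorial parameter. For $T\subseteq[K]$ let
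$$c(T)=|\{t:T\subseteq T_t\}|.$$
This function is nonincreasing. It is also supermodular, since each indicator $1[T\subseteq T_t]$ is.

**Definition 2 (Spread network).** For integers $a\ge1$ and $b\ge0$, a network is *$(a,b)$-spread* if $c(T)\le b$ whenever $|T|\ge a$.

**Theorem 1.** *Every $(a,b)$-spread network has $\lambda_o\le a+2b$.*

Condition (2) asks for a hyperplane through the columns indexed by $T_t$ that misses the demanded columns. We build a matroid with the corresponding property. The construction uses Edmonds' convolution with the cardinality function [13], and is in the spirit of the matroids with prescribed low rank sets of Balcan and Harvey [14].

*Proof.* Fix any integer $R\ge a+2b$. Call $T$ *large* if $|T|\ge a$. Put $f(\emptyset)=0$, and $f(T)=R-c(T)$ for large $T$. Then $f(T)\ge R-b\ge a$ on large sets. Define
$$g(X)=\min\{f(T)+|X\setminus T|:\ T\subseteq X,\ T\text{ empty or large}\}. \tag{4}$$
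Clearly $g(\emptyset)=0$, $g(X)\le R$, and $g(X+j)\le g(X)+1$.

*Submodularity.* Let $T,T'$ attain (4) for $X,X'$. If $T=\emptyset$, use $T'$ for $X\cup X'$ and $\emptyset$ for $X\cap X'$. The case $T'=\emptyset$ is symmetric.

Suppose both are large, and use $T\cup T'$ for $X\cup X'$. If $T\cap T'$ is large, use it for $X\cap X'$ and apply supermodularity of $c$. Otherwise use $\emptyset$, noting that
$$f(T)+f(T')\ge2R-2b\ge R+a\ge f(T\cup T')+|T\cap T'|.$$
In every case $g(X\cup X')+g(X\cap X')\le g(X)+g(X')$.

*Monotonicity and decoding.* Let $j\notin X$, and let $T$ attain (4) for $X+j$. There are three cases.

1. If $j\notin T$, using $T$ for $X$ gives $g(X)\le g(X+j)-1$.
2. If $j\in T$ and $|T|=a$, then $g(X+j)\ge|X|+1\ge g(X)+1$.
3. If $j\in T$ and $|T|>a$, using $T-j$ gives $g(X)\le g(X+j)-\big(c(T-j)-c(T)\big)$.

So $g$ is nondecreasing, and is a matroid rank function. Now take $X=T_t$ and $j=d(t)$. In the third case sink $t$ is counted by $c(T-j)$ but not by $c(T)$. Hence in all three cases
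$$g(T_t+d(t))=g(T_t)+1. \tag{5}$$

*The polymatroid.* Set
$$h(Y_S)=|S|,\qquad h(U,Y_S)=|S|+g([K]\setminus S). \tag{6}$$
The function $h$ is nondecreasing, because $g\ge0$ and the increments of $g$ are at most one. Both expressions in (6) are submodular in $S$, and their difference $h(U\mid Y_S)$ is nonincreasing in $S$. Therefore $h$ is submodular.

The first three constraints of (1) hold with $\boldsymbol\omega=\mathbf 1$. By (5),
$$h(Y_{d(t)}\mid U,Y_{N(t)})=1+g(T_t)-g(T_t+d(t))=0 .$$
Taking $R=a+2b$ completes the proof. ∎

**Theorem 2.** *In each of the three ensembles, almost surely*
$$\log m-2\log\log m-1\ \le\ \lambda_o\ \le\ \Big(\sqrt{\log m}+\sqrt{2\log K}\Big)^2+1 .$$

*Proof.* Put $x=\log m$ and $y=\log K$, and choose
$$a=\big\lceil x+\sqrt{2xy}\,\big\rceil,\qquad b+1=\big\lceil y+\sqrt{xy/2}\,\big\rceil . \tag{7}$$
Then $(a-x)(b+1-y)\ge xy$, that is, $a(b+1)\ge ay+(b+1)x$.

Fix $a$ sources and $b+1$ sinks. All these sources can interfere at all these sinks only if none of them is demanded there. In that case the event has probability $2^{-a(b+1)}$ in each ensemble. So the network fails to be $(a,b)$-spread with probability at most
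$$\binom Ka\binom m{b+1}2^{-a(b+1)}\le\frac1{a!\,(b+1)!}.$$
Theorem 1 now gives the upper bound.

For the lower bound let $\ell=\lfloor x-2\log x\rfloor$. Split the sources into $\ell$ groups, each demanded by at least $m/(2x)$ sinks. Having chosen $j_1,\dots,j_{i-1}$ from the earlier groups, look for a sink of group $i$ that knows none of them, and let $j_i$ be its demand.

Each step examines fresh random bits. Each sink succeeds independently with probability $2^{-(i-1)}\ge x^2/m$. So some step fails with probability at most $\ell e^{-x/2}$, which tends to zero. Now apply (3). ∎

For $m=K$ and large $K$, Theorem 2 gives $\lambda_o\le6\log K$. When $m$ is superpolynomial in $K$, it gives $\lambda_o=(1+o(1))\log m$. In that range the full Shannon linear program is asymptotically no stronger than the elementary bound (3).

## IV. The Linear Inner Bounds of a Typical Network

Linear codes obey a constraint that the matroid above does not: they can be multiplied. This is the idea behind the rank bound for fooling sets [15] and the inequality relating the minranks of a graph and its complement [16], [17]. Its block version belongs to the theory of the fractional Haemers bound [18]. Here we use it to bound whole rate regions.

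Deleting sinks only enlarges a rate region. So in this section we keep one sink per source, and identify a network with its side information digraph $G$.

**Lemma 1.** *If $G$ and $G'$ have linear codes over the same field with dimensions $(\boldsymbol\omega,R)$ and $(\boldsymbol\omega',R')$, then $G\cap G'$ has one with dimensions $((\omega_j\omega_j')_j,RR')$.*

*Proof.* Use $V_j\otimes V_j'$ and $D_i\otimes D_i'$. Their product is $D_iV_j\otimes D_i'V_j'$. It is the identity for $i=j$, and it vanishes if $j$ interferes at $i$ in either network. ∎

**Theorem 3.** *For every tournament network, every point of $\mathcal R_{\rm linear}$ satisfies*
$$\sum_j\omega_j^2\le R^2,\qquad\text{and hence}\qquad\sum_j\omega_j\le\sqrt K\,R. \tag{8}$$
*In particular, $\lambda_{\rm linear}\ge\sqrt K$.*

*Proof.* If $(V_j,D_i)$ is a code, then $V_j'=D_j^{\mathsf T}$ and $D_i'=V_i^{\mathsf T}$ form a code for the reversed tournament. The two tournaments share no arc. So Lemma 1 and (3) give the first inequality for each code. That inequality defines a convex cone, so it survives time sharing. The second follows by Cauchy–Schwarz. ∎

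A random graph is not the complement of its reverse. It has the same distribution as its complement, however, and concentration of measure turns this symmetry into a strong tail bound.

**Theorem 4.** *In $\mathsf D(K,n)$ and $\mathsf G(K)$ with $K\ge2$, for every $q$ and every $w\ge1$,*
$$\Pr\big[\lambda_q\le\sqrt K/w\big]\le\exp\big(-(w^2-1)^2/4\big). \tag{9}$$
*Moreover, let $P$ be any prescribed set of at most $2^K$ primes. Almost surely, every point of $\mathcal R_P$ satisfies*
$$\sum_j\omega_j\le5K^{3/4}R. \tag{10}$$

*Proof.* A digraph of average out-degree $\Delta$ has an acyclic set of size at least $K/(\Delta+1)$. Indeed, order the vertices at random and keep those $i$ that precede all of $N(i)$. The kept set is acyclic, and its expected size is $\sum_i(|N(i)|+1)^{-1}\ge K/(\Delta+1)$.

Let $\mathcal F$ be the family of networks in the ensemble with $\lambda_q\le\sqrt K/w$. For $G,G'\in\mathcal F$, Lemma 1 gives $\lambda_q(G\cap G')\le K/w^2$. By (3) and the previous paragraph, $G\cap G'$ has at least $K(w^2-1)$ arcs.

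Regard the ensemble as a cube $\{0,1\}^\nu$. Then $\mathcal F$ and the family of complements of its members have equal measure, and are at Hamming distance at least $\tau$. For digraphs,
$$\nu=K(K-1),\qquad \tau=K(w^2-1),$$
and both numbers are halved for graphs.

The distance to $\mathcal F$ is a 1-Lipschitz function on the cube. It vanishes on one family and is at least $\tau$ on the other. So on one of them it deviates from its mean, in a fixed direction, by at least $\tau/2$. McDiarmid's inequality [19] bounds a one-sided deviation $u$ by $e^{-2u^2/\nu}$. Thus $\Pr[\mathcal F]\le e^{-\tau^2/(2\nu)}$, which implies (9).

Now apply (9) with $w^2=5\sqrt K$ to every induced subnetwork and every prime in $P$. The total failure probability is at most $4^Ke^{-4K}$. So almost surely every induced subnetwork on $s$ sources has $\lambda_p\ge\sqrt s/w$ for all $p\in P$. For $s=1$ this is trivial.

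Take a code of characteristic $p\in P$, and order the sources so that $\omega_1\ge\dots\ge\omega_K$. Keep the first $s$ sources and shorten each to dimension $\omega_s$. This gives $\omega_s\le wR/\sqrt s$. Summing over $s$,
$$\sum_s\omega_s\le2w\sqrt K\,R\le5K^{3/4}R .$$
This inequality is linear, so it survives time sharing. ∎

**Corollary 1.** *Let $m=K$, and let $w\to\infty$ arbitrarily slowly. In each ensemble and for each $q$, almost surely*
$$\lambda_o\le6\log K\qquad\text{and}\qquad\lambda_q\ge\sqrt K/w .$$
*In the slice $R=1$, the region $\mathcal R_P$ occupies at most a fraction $K^{-(1/4-o(1))K}$ of the volume of $\mathcal R_o$. In $\mathsf T(K)$, the region $\mathcal R_{\rm linear}$ occupies at most a fraction $K^{-(1/2-o(1))K}$.*

*Proof.* The first assertion combines Theorems 2–4.

Conditioning a solution of (1) on a set of sources gives a solution in which those sources have rate zero. By convexity, the slice of $\mathcal R_o$ therefore contains the cube $[0,1/(6\log K)]^K$. A simplex $\sum_j\omega_j\le\sigma$ has volume $\sigma^K/K!\le(e\sigma/K)^K$. Apply this to (8) and (10). ∎

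## V. Outer Bounds from Inequalities in Few Variables

The usual response to such a gap is to add further inequalities, such as those of Zhang–Yeung or Ingleton, substituting groups of network variables for their arguments. We consider the strongest bound obtainable in this way.

**Definition 3 ($k$-variable bound).** Let $\lambda_q^{[k]}$ be the infimum of $R$ over polymatroids $h$ that satisfy (1) with $\boldsymbol\omega=\mathbf 1$ and the following condition. Every linear rank inequality over $\mathbb F_q$ in $k$ variables holds whenever any $k$ subsets of $\{Y_1,\dots,Y_K,U\}$ are substituted for its arguments.

Thus $\lambda_o\le\lambda_q^{[k]}\le\lambda_q$. Every linear information inequality is a linear rank inequality. So $\lambda_q^{[k]}$ also dominates the converse obtained from all information inequalities in $k$ variables, including those not yet discovered.

**Theorem 5.** *Every $(a,b)$-spread network has $\lambda_q^{[k]}\le a+2^kb$ for all $q$ and all $k\ge1$. In particular, when $m=K$, almost surely $\lambda_q^{[k]}=O(2^k\log K)$, uniformly in $k$ and $q$.*

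*Proof.* Define $g$ and $h$ by (4) and (6), with $R=a+2^kb$. Fix $k$ subsets of the network variables. The values of $h$ on their unions involve $g$ on at most $2^k$ sets $X$. We find vectors whose rank function agrees with $g$ on these sets.

Choose a minimizer $T_X$ in (4) for each such $X$. Let $I$ be the set of sinks $t$ for which $T_t$ contains some large $T_X$. Then $|I|\le2^kb$.

Form an $R\times K$ matrix in which $|I|$ of the rows are labeled by $I$. Put zero in position $(t,j)$ when $t\in I$ and $j\in T_t$, and independent indeterminates elsewhere. Let $\phi(T)$ be the number of rows having a nonzero entry in the columns $T$. The rank of a set of columns is its term rank, so König's theorem gives
$$\operatorname{rank}(X)=\min_{T\subseteq X}\big(\phi(T)+|X\setminus T|\big).$$

If $0<|T|<a$, then $\phi(T)\ge R-|I|\ge a>|T|$, so $T$ does worse than the empty set. If $T$ is large, then $\phi(T)\ge f(T)$, with equality at every large $T_X$. Hence $\operatorname{rank}(X)=g(X)$ for all the required sets.

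Specialize the indeterminates in a finite extension of $\mathbb F_q$, preserving all nonzero minors, and call the columns $v_j$. Independent uniform sources and $U=\sum_jv_jY_j$ then reproduce $h$ on all unions of the $k$ chosen subsets. Over $\mathbb F_q$ these ranks are multiplied by a common factor. So every rank inequality holds for those subsets. ∎

No finite list of inequalities, applied in this way, can therefore improve the Shannon bound by more than a constant factor. The next theorem shows that exponential dependence on $k$ is the true behavior for rank inequalities.

**Theorem 6.** *Let $s\ge2$ be a power of two with $s^3\le K$, and let $k=4\log s+1$. Every tournament network has $\lambda_q^{[k]}\ge\sqrt s/2$ for all $q$.*

*Proof.* Let $h$ be feasible in Definition 3, and put $g(X)=h(U\mid Y_{[K]\setminus X})$. Since the sources are independent, $g$ is a polymatroid bounded by $R$. The decoding constraints give
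$$g(C+j)-g(C)=1\qquad\text{for }C\subseteq T_j. \tag{11}$$

*Step 1: sampling.* Choose uniformly at random sources $j_1,\dots,j_s$ and sets $Q_1,\dots,Q_s$ of size $s^2-1$, all disjoint. Put
$$C_i=Q_i\cap T_{j_i},\qquad \delta_{il}=g(C_i+j_l)-g(C_i).$$
Write $l\to i$ when $j_l\in T_{j_i}$.

Condition on $j_i$. The function $\psi(X)=g(X\cap T_{j_i})$ is a polymatroid, so for every set $Q$,
$$\sum_{j\in Q}\big(\psi(Q)-\psi(Q-j)\big)\le\psi(Q)\le R .$$
For $l\ne i$, given $Q=Q_i+j_l$, the element $j_l$ is uniform among its $s^2$ members. Hence $\mathbb E\big[1[l\to i]\,\delta_{il}\big]\le R/s^2$. Fix an outcome with
$$\sum_{l\to i}\delta_{il}\le R, \tag{12}$$
where the sum is over all such pairs. By (11), $\delta_{ii}=1$.

*Step 2: encoding in $k$ variables.* Index $[s]$ by binary strings. For each bit position $\beta$ and value $e$, take the two sets
$$\{j_1,\dots,j_s\}\cup\bigcup_{i:\,i_\beta=e}C_i,\qquad \{j_l:l_\beta=e\}\cup\bigcup_iC_i .$$
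For each set $X$ of these two kinds, take the variable $Y_{[K]\setminus X}$. Together with $U$, this gives $k$ variables.

For $i,l\in[s]\cup\{*\}$, let $\mathcal A(i,l)$ consist of the variables of the first kind that match the bits of $i$, and those of the second kind that match the bits of $l$. The symbol $*$ matches both values in every position. The union of $\mathcal A(i,l)$ is the set of sources outside $C_i\cup\{j_l\}$, where a starred term is empty.

*Step 3: a rank inequality.* Replace the $k$ variables by arbitrary linear maps on a finite dimensional space. Let $E(i,l)$ be the common kernel of $\mathcal A(i,l)$, and put
$$W_i=U(E(i,*)),\qquad Z_l=U(E(*,l)),$$
$$\delta'_{il}=\dim U(E(i,l))-\dim W_i,\qquad \iota_i=\dim\frac{E(i,i)}{E(i,*)+E(*,i)} .$$
Each $\delta'_{il}$ is a linear form in the joint ranks of the $k$ maps. So is $\iota_i$, because $E(i,*)\cap E(*,i)=E(*,*)$.

Modulo $W_i$, the space $Z_l$ has dimension at most $\delta'_{il}$, and $Z_i$ has dimension at least $\delta'_{ii}-\iota_i$. Let $\omega_i$ be the dimension of $Z_i$ modulo $\sum_{l:\,l\to i}Z_l$. Then
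$$\omega_i\ge\delta'_{ii}-\iota_i-\sum_{l:\,l\to i}\delta'_{il}.$$

Choose $\omega_i$ vectors of $Z_i$ that are independent modulo that sum. They form a linear code (2), inside the image of $U$, for the tournament induced on $j_1,\dots,j_s$. Theorem 3 yields
$$\sum_i(\delta'_{ii}-\iota_i)-\sum_{l\to i}\delta'_{il}\le\sqrt s\,\operatorname{rank}U. \tag{13}$$

Thus (13) is a linear rank inequality in $k$ variables, and $h$ must satisfy it. Evaluated on $h$, the form $\delta'_{il}$ equals $\delta_{il}$, and $\iota_i$ vanishes by independence of the sources. With (12) this gives $s-R\le\sqrt s\,R$, so $R\ge\sqrt s/2$. ∎

For a typical tournament network, inequalities in $o(\log K)$ variables therefore prove only a bound of $K^{o(1)}$. Rank inequalities in $O(\log K)$ variables prove a bound of $\Omega(K^{1/6})$.

## VI. Coverage of the Combination and Embedding Operators

We now allow arbitrary acyclic hypergraph networks $\mathsf A$, with source rates $\boldsymbol\omega$ and edge capacities $\boldsymbol r$. For $c>0$ let $\sigma_c(\boldsymbol\omega,\boldsymbol r)=(\boldsymbol\omega/c,\boldsymbol r)$.

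**Definition 4 (Gap).** $\gamma_q(\mathsf A)=\inf\{c:\sigma_c\mathcal R_o(\mathsf A)\subseteq\mathcal R_q(\mathsf A)\}$.

**Definition 5 (Regular operator).** An operator producing $\mathsf A$ from $\mathsf A_1,\dots,\mathsf A_p$ is *regular* if there is a map $\Psi$ on regions, monotone under inclusion and commuting with every $\sigma_c$, such that
$$\mathcal R_l(\mathsf A)=\Psi\big(\mathcal R_l(\mathsf A_1),\dots,\mathcal R_l(\mathsf A_p)\big)\qquad\text{for both } l=o\text{ and }l=q .$$

The formulas of [1, Thms. 2–8] have this form. They cover minimality reductions, deletions, contractions, and merges of sources, sinks, nodes and edges. Each is built from Cartesian products, coordinate projections, and homogeneous constraints or substitutions that involve only source rates or only edge capacities. Definition 5 also admits any further operator, however large its output, that transports both bounds by one such rule.

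**Theorem 7.** *If $\mathsf A$ is obtained by a finite sequence of regular operators from networks with at most $k$ sources each, then $\gamma_q(\mathsf A)\le k$.*

*Consequently, let $m=K$ and $w\to\infty$. In each of the three ensembles, almost surely every such derivation of the network must start from some network with at least*
$$\frac{\sqrt K}{6w\log K}$$
*sources. In $\mathsf T(K)$ one may take $w=1$.*

*Proof.* First let $\mathsf A$ have at most $k$ sources, and let $(\boldsymbol\omega,\boldsymbol r)\in\mathcal R_o(\mathsf A)$. Condition on all sources but $j$. The Shannon inequalities then imply that $\omega_j$ is at most the capacity of every cut separating $j$ from a sink that demands it.

By the multicast theorem [20], every smaller rate for source $j$ alone is achieved by a linear code over an extension of $\mathbb F_q$, and hence by a vector code over $\mathbb F_q$. Time sharing among the sources gives $\sigma_c(\boldsymbol\omega,\boldsymbol r)\in\mathcal R_q(\mathsf A)$ for every $c>k$.

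Next suppose that $\sigma_c\mathcal R_o(\mathsf A_i)\subseteq\mathcal R_q(\mathsf A_i)$ for all arguments of a regular operator. Then
$$\sigma_c\mathcal R_o(\mathsf A)=\Psi\big((\sigma_c\mathcal R_o(\mathsf A_i))_i\big)\subseteq\Psi\big((\mathcal R_q(\mathsf A_i))_i\big)=\mathcal R_q(\mathsf A).$$
Induction along the derivation proves the first assertion.

For a $(K,1)$ network, $\gamma_q\ge\lambda_q/\lambda_o$. The second assertion now follows from Corollary 1 and Theorem 3. ∎

Theorem 7 places no limit on the number of edges in the database networks, the length of the derivation, or the size of the intermediate networks. Every finite database, closed under all regular operators, therefore covers a vanishing fraction of each of these ensembles.

## VII. Conclusions and Future Work

The agreement between Shannon inequalities and linear codes seen in small networks is lost in typical large ones. In §III the Shannon bound was shown to be logarithmic, and in §IV the linear bounds were shown to be polynomial. By §V, inequalities in boundedly many variables cannot close this gap. By §VI, the gap puts almost all of these networks beyond any hierarchy of regular operators with a small database.

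Three questions remain:

1. Where does the true value $\lambda_c$ lie between $\log K$ and $K/\log K$?
2. Is the vector linear rate closer to $\sqrt K$ or to the scalar value $K/\log K$?
3. Can the restriction on the set of characteristics in Theorem 4 be removed, as it can for tournaments?

## References

[1] C. Li, S. Weber, and J. M. Walsh, "On multi-source networks: Enumeration, rate region computation, and hierarchy," arXiv:1704.01891, 2017.

[2] X. Yan, R. W. Yeung, and Z. Zhang, "An implicit characterization of the achievable rate region for acyclic multisource multisink network coding," *IEEE Trans. Inf. Theory*, 2012.

[3] R. Dougherty, C. Freiling, and K. Zeger, "Insufficiency of linear coding in network information flow," *IEEE Trans. Inf. Theory*, 2005.

[4] A. Blasiak, R. Kleinberg, and E. Lubetzky, "Lexicographic products and the power of non-linear network coding," *FOCS*, 2011.

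[5] R. Dougherty, C. Freiling, and K. Zeger, "Networks, matroids, and non-Shannon information inequalities," *IEEE Trans. Inf. Theory*, 2007.

[6] H. Sun and S. A. Jafar, "Index coding capacity: How far can one go with only Shannon inequalities?" *IEEE Trans. Inf. Theory*, 2015.

[7] C. Cao, "An $\Omega(\sqrt{\log k})$ to $O(\log k)$ gap between the cut bound and network coding capacity in undirected multiple-unicast networks," arXiv:2612.43920.

[8] R. Chen, "Undecidability of bag query containment and unconditional linear information inequalities," arXiv:2612.24918.

[9] Z. Bar-Yossef, Y. Birk, T. S. Jayram, and T. Kol, "Index coding with side information," *IEEE Trans. Inf. Theory*, 2011.

[10] I. Haviv and M. Langberg, "On linear index coding for random graphs," arXiv:1107.0390.

[11] A. Golovnev, O. Regev, and O. Weinstein, "The minrank of random graphs," arXiv:1607.04842.

[12] N. Alon, I. Balla, L. Gishboliner, A. Mond, and F. Mousset, "The minrank of random graphs over arbitrary fields," *Israel J. Math.*, 2020.

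[13] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*, 1970.

[14] M.-F. Balcan and N. J. A. Harvey, "Learning submodular functions," *STOC*, 2011.

[15] M. Dietzfelbinger, J. Hromkovič, and G. Schnitger, "A comparison of two lower-bound methods for communication complexity," *Theoret. Comput. Sci.*, 1996.

[16] R. Peeters, "Orthogonal representations over finite fields and the chromatic number of graphs," *Combinatorica*, 1996.

[17] E. Lubetzky and U. Stav, "Non-linear index coding outperforming the linear optimum," arXiv:0806.1919.

[18] B. Bukh and C. Cox, "On a fractional version of Haemers' bound," *IEEE Trans. Inf. Theory*, 2019.

[19] C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics*, 1989.

[20] S.-Y. R. Li, R. W. Yeung, and N. Cai, "Linear network coding," *IEEE Trans. Inf. Theory*, 2003.
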